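\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\title{A short proof of the quenched limit for diffusive biased\\ random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Scali: in $d\ge2$, a directionally transient random walk in i.i.d.\ environment satisfies a quenched invariance principle under condition $(T)_\gamma$ and a second moment assumption on the increments of its regeneration times. The proof counts the common record points of two walks by means of a gambler's ruin estimate. It uses no joint regeneration levels and no Green function bounds. The only results it takes from the literature on the model are the regeneration structure of a single walk and the annealed limit.
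\end{abstract}

\section{Introduction}

Once the environment is averaged out, a directionally transient random walk in random i.i.d.\ environment (RWRE) splits into independent pieces, and its fluctuations are those of a sum of i.i.d.\ vectors. In a fixed environment this independence is lost. For $d\ge2$ the Brownian limit survives nonetheless, because two walks in the same environment seldom meet. Under condition $(T)_\gamma$, Scali \cite{Scali} obtained this quenched limit with the same second moment assumption that gives the annealed one. The purpose of this note is to prove his theorem, including the intersection estimate behind it, by elementary means.

\subsection{Model and main result}

An environment is a family $\omega=(\omega_x)_{x\in\Z^d}$ of probability vectors on $\Z^d$, which we take i.i.d.\ under a measure $\bP$ with expectation $\bE$. Under the quenched law $P_x^\omega$, the walk $(X_n)_{n\ge0}$ is the Markov chain that starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega_y(e)$. The annealed law is $\PP_x=\bE[P_x^\omega(\cdot)]$. The corresponding expectations are $E_x^\omega$ and $\EE_x$.

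Fix a unit vector $v^*\in\R^d$ and call $\ell(x)=x\cdot v^*$ the \emph{level} of $x$. We write $\tau_1<\tau_2<\cdots$ for the regeneration times in direction $v^*$, which are recalled in Section~\ref{sec:reg}. The assumptions are those of \cite{BSS,Scali}.
\begin{description}
\item[Condition (S)] There is $r_0<\infty$ such that, almost surely, $\omega_0(e)=0$ whenever $\|e\|>r_0$.
\item[Condition (R)] The set $\cJ=\{e:\bE[\omega_0(e)]>0\}$ is not contained in a line through the origin, and $\bP(\exists e:\omega_0(0)+\omega_0(e)=1)<1$.
\item[Condition $(T)_\gamma$] We have $\ell(X_n)\to\infty$ $\PP_0$-a.s., and $\EE_0[\exp(c\sup_{k\le\tau_1}\|X_k\|^\gamma)]<\infty$ for some $c>0$ and $\gamma\in(0,1]$.
\end{description}
When $\EE_0[\tau_2-\tau_1]<\infty$, the ratio $X_n/n$ converges a.s.\ to a deterministic vector $v_0$ with $\ell(v_0)>0$. Set
\[
B^{(n)}_t=\frac{X_{\lfloor nt\rfloor}-\lfloor nt\rfloor v_0}{\sqrt n},\qquad t\ge0 .
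\]

\begin{theorem}[{\cite[Theorem 1.1]{Scali}}]\label{thm:main}
Let $d\ge2$. Assume (S), (R), $(T)_\gamma$ and $\EE_0[(\tau_2-\tau_1)^2]<\infty$. Then, for $\bP$-almost every $\omega$, the law of $B^{(n)}$ under $P_0^\omega$ converges weakly, in the Skorohod $J_1$-topology, to the law of a centred Brownian motion whose covariance matrix $\Sigma$ is deterministic and non-degenerate.
\end{theorem}

\begin{remark}
Non-degeneracy has the meaning given to it in \cite{RS}: $w\cdot\Sigma w>0$ unless $w\cdot e$ is constant over $e\in\cJ$. Thus $\Sigma$ is never zero, and it is invertible unless $\cJ$ lies in an affine hyperplane. The exception cannot be removed, since for $\cJ=\{e_1,e_2\}$ one has $X_n\cdot(e_1+e_2)=n$.
\end{remark}

\subsection{Motivation and main contribution}

Bolthausen and Sznitman \cite{BS} showed that an annealed limit becomes a quenched one if the quenched expectations of Lipschitz functionals concentrate. Rassoul-Agha and Sepp\"al\"ainen \cite{RS} and Berger and Zeitouni \cite{BZ} proved quenched limits in all dimensions $d\ge2$, assuming high moments of $\tau_1$. Both bound a variance, through martingale differences, by the number of intersections of two walks. Under $(T)_\gamma$, Bouchet, Sabot and dos Santos \cite{BSS} lowered the assumption to a second moment with a logarithmic correction. Scali \cite{Scali} removed the correction by observing that the time spent near an intersection is almost independent of the occurrence of that intersection. See \cite{DS} for an application of this idea to random conductances.

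The proof in \cite{Scali} relies on a long argument from \cite{RS,BSS}. There one builds joint regeneration levels for two walks, compares the resulting Markov chain with a symmetric random walk, checks its ellipticity through many cases, and bounds its Green function. We keep the reduction of \cite{BS} and the martingale differences of \cite{RS,BZ,BSS}, including the device of deleting a piece of the path. The rest changes in two ways.
\begin{enumerate}
\item We bound the influence of a site by summing over the point $x$ where the current regeneration slab starts. The probability that $x$ is a record point depends on the environment below $x$, while the duration of the slab depends on the environment from the level of $x$ upwards. Scali's decorrelation thus becomes exact independence, for a single walk, and Young's inequality finishes the estimate. (A similar convolution is used for annealed hitting probabilities in \cite[Section 3]{BZ}.) The first slab is handled by dominated convergence.
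\item It then suffices to count \emph{common record points}. At such a point both walks face a fresh environment, so a last-exit argument bounds their expected number by a constant over the probability of a single escape. To estimate that probability we separate the walks along two explicit paths, and then apply optional stopping to a one-dimensional martingale.
\end{enumerate}
The closest precedent for the second step is \cite[Section 4]{BZ}; see also \cite{Peretz}. The idea of separating the walks, and then treating them as independent for as long as they are disjoint, comes from there. That argument is written for uniformly elliptic nearest-neighbour walks with high moments of the regeneration times. The rule of always advancing the lower of two walks is borrowed from \cite[Section 5]{BSS}.

\subsection{Proof of the main theorem and outline}\label{sec:main}

Let $W^{(n)}$ be the polygonal interpolation of $k/n\mapsto B^{(n)}_{k/n}$. It is uniformly within $2r_0/\sqrt n$ of $B^{(n)}$, and
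\begin{equation}\label{eq:scale}
W^{(n)}_t=\sqrt{m/n}\;W^{(m)}_{tn/m}\qquad\text{for all }m,n\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scale} it is enough to prove that $W^{(n)}$ converges in law in $C([0,1],\R^d)$, with the uniform norm. Let $F$ be a $1$-Lipschitz function on this space with values in $[0,1]$. Proposition~\ref{prop:conc} with $\varepsilon=1/4$ gives
\[
E_0^\omega[F(W^{(n)})]-\EE_0[F(W^{(n)})]=U_n+V_n,\qquad U_n\to0\ \text{ a.s.},\qquad \bE[V_n^2]\le Cn^{-1/4}.
\]
Hence the left side tends to zero a.s.\ along $n_k=k^5$. Countably many such $F$ determine weak convergence. By the annealed limit (Proposition~\ref{prop:classical}), for almost every $\omega$ the sequence $W^{(n_k)}$ therefore converges under $P_0^\omega$ to Brownian motion with covariance $\Sigma$.

For $n_{k-1}<n\le n_k$, apply \eqref{eq:scale} with $m=n_k$. Since $n/n_k\to1$ and the map $(\lambda,f)\mapsto\lambda^{-1/2}f(\lambda\,\cdot)$ is continuous on $(0,1]\times C([0,1],\R^d)$, the full sequence has the same limit. Non-degeneracy is Lemma~\ref{lem:cov}.
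\end{proof}

Section~\ref{sec:reg} collects the facts we need about one walk. Section~\ref{sec:mart} reduces Proposition~\ref{prop:conc} to a count of common record points, and Section~\ref{sec:rec} carries out this count. The hypotheses of Theorem~\ref{thm:main} are in force throughout. The positive constants $c,C$ may change from line to line and never depend on $n$.

\section{Regeneration structure}\label{sec:reg}

\subsection{Records and regeneration times}

A time $t\ge0$ is a \emph{record} if $\ell(X_s)<\ell(X_t)$ for all $s<t$. In that case $X_t$ is a \emph{record point}. Let
\[
\cD=\{\ell(X_s)\ge\ell(X_0)\text{ for all }s\ge0\}.
\]
The \emph{regeneration times} $\tau_1<\tau_2<\cdots$ are the records $t\ge1$ for which $(X_{t+s})_{s\ge0}$ satisfies $\cD$. We put $\tau_0=0$. The \emph{slabs} are the pieces of path between consecutive $\tau_k$, regarded up to translation.

For a finite path $\pi$ from the origin, write $P_0^\omega(\pi)$ for the probability that the walk begins with $\pi$. If $\pi$ ends at a record, at the site $x$, and $A$ is any event, then
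\begin{equation}\label{eq:cut}
P_0^\omega(\text{the walk follows $\pi$ and then satisfies }\cD\cap A)=P_0^\omega(\pi)\,P_x^\omega(\cD\cap A).
\end{equation}
The first factor depends only on the environment in $\{\ell<\ell(x)\}$, and the second only on the environment in $\{\ell\ge\ell(x)\}$. So \emph{the two factors are independent under $\bP$}. Note also that on this event $\pi$ determines which earlier times are regeneration times.

These two observations underlie the following classical facts, from \cite{SZ} and \cite[Theorem 4.1]{Szn}. Ellipticity plays no role in them; see \cite[Section 2]{RS}. Part (ii) follows from part (i) by the law of large numbers and Donsker's theorem.

\begin{proposition}\label{prop:classical}
\begin{enumerate}
\item[(i)] We have $\PP_0(\cD)>0$, and a.s.\ all $\tau_k$ are finite. Let $\PP_x^+=\PP_x(\,\cdot\mid\cD)$ and $\PP^+=\PP_0^+$. Under $\PP^+$ the slabs are i.i.d. Under $\PP_0$, the path $(X_{\tau_1+s}-X_{\tau_1})_{s\ge0}$ has law $\PP^+$. In particular $\EE^+[\tau_1^2]<\infty$.
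\item[(ii)] We have $v_0=\EE^+[X_{\tau_1}]/\EE^+[\tau_1]$. Under $\PP_0$, the process $W^{(n)}$ converges in law to a centred Brownian motion with covariance $\Sigma$ given by
\[
w\cdot\Sigma w=\EE^+\big[(w\cdot(X_{\tau_1}-\tau_1v_0))^2\big]\big/\EE^+[\tau_1].
\]
\end{enumerate}
\end{proposition}

Let $L$ be the diameter of $\{X_0,\dots,X_{\tau_1}\}$. We use the exponential bound in $(T)_\gamma$ only to know that $L$ has finite moments of all orders under $\PP_0$, and hence under $\PP^+$.

\begin{remark}
Some constructions impose a gap or a strict inequality, and so retain only a subsequence $(\tau_k')$ of our regeneration times, again with i.i.d.\ increments. The hypotheses for $(\tau'_k)$ imply those for $(\tau_k)$. Indeed $\tau_1\le\tau_1'$, and the law of large numbers applies to both sides of
$\sum_{k=1}^n(\tau_{k+1}-\tau_k)^2\le(\tau_1')^2+\sum_{k=1}^n(\tau'_{k+1}-\tau'_k)^2$.
\end{remark}

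\subsection{Bridges and the covariance matrix}

A \emph{bridge} is a finite path from the origin that has positive annealed probability, stays in $\{\ell\ge0\}$ and ends at a record. By \eqref{eq:cut}, every bridge is a concatenation of slabs of positive $\PP^+$-probability.

By transience we may fix a step $p\in\cJ$ with $\ell(p)>0$. We describe paths by words in their steps, so that $p^N$ stands for $N$ steps equal to $p$. A self-avoiding path with steps in $\cJ$ always has positive annealed probability. The next lemma and its proof follow \cite[Section 2]{RS}.

\begin{lemma}\label{lem:cov}
We have $w\cdot\Sigma w=0$ if and only if $w\cdot e$ is constant over $e\in\cJ$.
\end{lemma}

\begin{proof}
If $w\cdot e$ is constant, then $w\cdot(X_n-nv_0)=0$ for all $n$. Conversely, suppose $w\cdot\Sigma w=0$. Then the sum of $w\cdot(e-v_0)$ over the steps $e$ of any bridge vanishes. Pick $q\in\cJ\setminus\R p$. For large $N$, the following are self-avoiding bridges:
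\[
p,\qquad p^Ne\,p^N\quad(e\in\cJ\setminus\R p),\qquad p^Nq\,e\,q\,p^N\quad(e\in\cJ\cap\R p,\ e\ne0).
\]
Taken in this order, they give $w\cdot e=w\cdot v_0$ for all nonzero $e\in\cJ$. Suppose finally that $0\in\cJ$. Transience forces $\omega_0(0)<1$ a.s., so $\bE[\omega_0(0)\omega_0(e)]>0$ for some $e\ne0$. Inserting a zero step just before a step $e$ in one of the bridges above gives $w\cdot v_0=0$, as required.
\end{proof}

\section{Martingale difference}\label{sec:mart}

Define
\[
u_x(\omega)=P_0^\omega(x\text{ is a record point}),\qquad I(n)=\sum_{x:\,\ell(x)\le n}\bE[u_x^2].
\]
The variable $u_x$ depends only on the environment in $\{\ell<\ell(x)\}$. The sum $I(n)$ is the expected number of common record points, up to level $n$, of two independent walks in the same environment. Proposition~\ref{prop:records} below shows that $I(n)\le Cn^{1/2+\varepsilon}$ for every $\varepsilon>0$.

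Let $F$ be as in Section~\ref{sec:main}. Write $F_n(X)=F(W^{(n)})$ and $f_n(\omega)=E_0^\omega[F_n(X)]$.

\begin{proposition}\label{prop:conc}
We can write $f_n-\bE[f_n]=U_n+V_n$, where $U_n\to0$ $\bP$-a.s.\ and, for every $\varepsilon>0$, there is $C$ such that $\bE[V_n^2]\le Cn^{-1/2+\varepsilon}$ for all $n$.
\end{proposition}

\begin{proof}
\textbf{Revealing the environment.} Order $\Z^d$ by level, breaking ties lexicographically. Let $\cG_z=\sigma(\omega_y:y\preceq z)$ and $\cG_{z-}=\sigma(\omega_y:y\prec z)$, and put
\[
\Delta_zg=\bE[g\mid\cG_z]-\bE[g\mid\cG_{z-}].
\]
The $\Delta_z$ are mutually orthogonal projections in $L^2(\bP)$, and $\Delta_zg=0$ if $g$ does not depend on $\omega_z$. As $f_n$ depends only on the sites with $\|z\|\le r_0n$, we have
\[
f_n-\bE[f_n]=\sum_{\|z\|\le r_0n}\Delta_zf_n .
\]

\noindent\textbf{Deleting a piece of the path.} Let $H_z$ be the hitting time of $z$. If $H_z<\infty$, let $\sigma_z$ be the first regeneration time strictly after $H_z$, and let $X^z$ be the path obtained from $X$ by deleting the steps between times $H_z$ and $\sigma_z$. If $H_z=\infty$, let $X^z=X$. Deleting $m$ consecutive steps moves each position by at most $2r_0m$. Hence, on $\{H_z<\infty\}$,
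\begin{equation}\label{eq:lip}
|F_n(X)-F_n(X^z)|\le1\wedge\frac{2r_0(\sigma_z-H_z)}{\sqrt n}.
\end{equation}
We claim that
\begin{equation}\label{eq:zero}
\Delta_zE_0^\omega[F_n(X^z)]=0 .
\end{equation}
The contribution of $\{H_z=\infty\}$ does not depend on $\omega_z$. On $\{H_z<\infty\}$, sum over the possible values $\pi$ of $(X_s)_{s\le\sigma_z}$ and use \eqref{eq:cut}. The endpoint of $\pi$ has level greater than $\ell(z)$, so the second factor in \eqref{eq:cut} is independent of $\cG_z$ and of the first factor jointly. Therefore
\[
\bE\Big[E_0^\omega[F_n(X^z);H_z<\infty]\,\Big|\,\cG_z\Big]
=\bE\Big[E_0^\omega\big[\Psi\big((X_s)_{s\le H_z}\big);H_z<\infty\big]\,\Big|\,\cG_z\Big],
\]
where $\Psi(\eta)$ is the mean of $F_n$ on the finite path $\eta$ continued by an independent path of law $\PP^+$. The quenched expectation on the right does not depend on $\omega_z$, which proves \eqref{eq:zero}.

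It follows that $\Delta_zf_n=\Delta_zg'_{z,n}+\Delta_zg''_{z,n}$, where
\[
g'_{z,n}=E_0^\omega[F_n(X)-F_n(X^z);H_z<\tau_1],\qquad
g''_{z,n}=E_0^\omega[F_n(X)-F_n(X^z);\tau_1\le H_z<\infty].
\]
Let $U_n=\sum_z\Delta_zg'_{z,n}$ and $V_n=\sum_z\Delta_zg''_{z,n}$, both sums running over $\|z\|\le r_0n$.

\medskip
\noindent\textbf{The first slab.} By \eqref{eq:lip}, $|g'_{z,n}|\le a_{z,n}:=E_0^\omega[1\wedge(2r_0\tau_1/\sqrt n);H_z<\tau_1]$. Thus
\[
|U_n|\le S_n:=\sum_{z\in\Z^d}\big(\bE[a_{z,n}\mid\cG_z]+\bE[a_{z,n}\mid\cG_{z-}]\big).
\]
The sequence $S_n$ is non-increasing. At most $(2L+1)^d$ sites are visited before $\tau_1$, so
\[
\bE[S_n]\le2\,\EE_0\big[\big(1\wedge(2r_0\tau_1/\sqrt n)\big)(2L+1)^d\big]\longrightarrow0
\]
by dominated convergence. Hence $U_n\to0$ a.s.

\medskip
\noindent\textbf{The other slabs.} Fix $\beta\in(0,1)$. On $\{\tau_1\le H_z<\infty\}$, let $x$ be the starting point of the slab during which $z$ is first visited. Then $x$ is a record point with $\ell(x)\le\ell(z)\le r_0n$, and the walk satisfies $\cD$ from $x$ onwards. This slab lasts at least $\sigma_z-H_z$ steps and has diameter at least $\|z-x\|$. By \eqref{eq:lip}, the inequality $1\wedge t\le t^\beta$ and the Markov property at $H_x$,
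\[
|g''_{z,n}|\le Cn^{-\beta/2}\sum_{x:\,\ell(x)\le r_0n}u_x\,E_x^\omega\big[\tau_1^\beta;\cD,\ L\ge\|z-x\|\big].
\]
As in \eqref{eq:cut}, the two factors in each term are independent. Writing $\|\cdot\|_2$ for the norm of $L^2(\bP)$, the triangle and Jensen inequalities give
\[
\|g''_{z,n}\|_2\le Cn^{-\beta/2}\sum_{x:\,\ell(x)\le r_0n}\|u_x\|_2\,\kappa(z-x),
\qquad \kappa(y)=\EE_0\big[\tau_1^{2\beta};\cD,\ L\ge\|y\|\big]^{1/2}.
\]
By H\"older's inequality,
\[
\kappa(y)\le\EE_0[\tau_1^2;\cD]^{\beta/2}\;\PP_0(L\ge\|y\|)^{(1-\beta)/2},
\]
so $\kappa$ is summable over $\Z^d$. Orthogonality and Young's convolution inequality now yield
\begin{equation}\label{eq:var}
\bE[V_n^2]\le\sum_{\|z\|\le r_0n}\|g''_{z,n}\|_2^2\le Cn^{-\beta}\Big(\sum_y\kappa(y)\Big)^2I(r_0n).
\end{equation}
Take $\beta$ close to $1$ and apply Proposition~\ref{prop:records}.
\end{proof}

\section{Intersections through record points}\label{sec:rec}

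Let $\PP_{0,0}=\bE[P_0^\omega\otimes P_0^\omega]$ be the annealed law of two walks in the same environment.

\begin{proposition}\label{prop:records}
For every $\varepsilon>0$ there is $C$ such that $I(n)\le Cn^{1/2+\varepsilon}$ for all $n\ge1$.
\end{proposition}

We deduce this from two lemmas, whose proofs follow. The first says that two walks in the same environment can move far apart.

\begin{lemma}\label{lem:fork}
There is a unit vector $w\perp v_0$ with the following property. For every $K$ there are $h>0$ and two finite paths $\pi,\pi'$ from the origin, with endpoints $x,x'$, such that:
\begin{enumerate}
\item[(a)] $\bE[P_0^\omega(\pi)P_0^\omega(\pi')]>0$;
\item[(b)] the endpoints have level at least $h$, and all earlier sites of both paths have level in $[0,h)$;
\item[(c)] $w\cdot(x-x')\ge K$.
\end{enumerate}
\end{lemma}

Fix this $w$. The second lemma concerns walks in \emph{independent} environments.

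\begin{lemma}\label{lem:avoid}
For every $\varepsilon>0$ there is $K$ such that, if $\ell(x),\ell(x')\ge0$ and $w\cdot(x-x')\ge K$, then for all large $n$
\[
\PP_x^+\otimes\PP_{x'}^+(\text{the two paths have no common site of level at most }n)\ge cn^{-1/2-\varepsilon}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:records}]
Take $K$ from Lemma~\ref{lem:avoid}, and then $h,\pi,\pi'$ from Lemma~\ref{lem:fork}. Since $I$ is non-decreasing, we may assume that $n$ is large. Let $E_n$ be the following event: the two walks begin with $\pi$ and $\pi'$, and their continuations from $x$ and $x'$, stopped on first exceeding level $n$, stay in $\{\ell\ge h\}$ and have no common site of level at most $n$.

On $E_n$, the pair $(\pi,\pi')$, the first continuation and the second continuation use the environment on three disjoint sets of sites. Their weights therefore factorise under $\bP$. Summing over the continuations, we get
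\begin{equation}\label{eq:escape}
\PP_{0,0}(E_n)\ge\bE[P_0^\omega(\pi)P_0^\omega(\pi')]\;\PP_0(\cD)^2\;cn^{-1/2-\varepsilon}.
\end{equation}

For $y$ with $0\le\ell(y)\le n$, let $A_y$ be the event that $y$ is a record point of both walks and that the two paths from $y$ onwards, translated by $-y$, realise $E_n$. The quenched probability of the latter depends only on the environment in $\{\ell\ge\ell(y)\}$. Hence
\[
\PP_{0,0}(A_y)=\bE[u_y^2]\;\PP_{0,0}(E_n).
\]
Suppose that $A_y$ and $A_{y'}$ both occur, with $y\ne y'$. Distinct record points have distinct levels, say $\ell(y)<\ell(y')$. Both walks reach $y'$ after $y$, and before exceeding level $n\le\ell(y)+n$. If $\ell(y'-y)\ge h$, then $y'-y$ would lie on both continuations, which $E_n$ forbids. So $\ell(y'-y)<h$. Since $y'$ is a record point, it must then lie on $y+\pi$.

Applying this with the lowest $y$ for which $A_y$ occurs, we see that at most $|\pi|$ of the events $A_y$ occur, where $|\pi|$ is the number of sites of $\pi$. Taking expectations gives $I(n)\,\PP_{0,0}(E_n)\le|\pi|$, and \eqref{eq:escape} concludes the proof.
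\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fork}]
By (R) there are distinct nonzero steps $a,b$ with $\bE[\omega_0(a)\omega_0(b)]>0$. Recall that $p\in\cJ$ has $\ell(p)>0$. For large $M$ and any $N$, we construct two infinite self-avoiding paths with steps in $\cJ$. They coincide up to one site, the fork, leave it by $a$ and $b$, and are disjoint afterwards. Any two initial segments of such paths satisfy (a).

\emph{Case 1: neither $a$ nor $b$ lies in $\R p$.} We cannot have both $a+ip=jb$ and $b+i'p=j'a$ with integers $i,i'\ge0$ and $j,j'\ge1$. Indeed, working modulo $\R p$ would give $j=j'=1$, then $i=i'=0$, and so $a=b$. Exchanging $a$ and $b$ if needed, assume that the first equation has no solution. Put $q=b$ and take
\[
p^N\,a\,ppp\cdots\qquad\text{and}\qquad p^N\,q^M\,ppp\cdots .
\]
After the fork neither path meets $\R p$. The first misses the $q$-segment of the second by our assumption. For large $M$, the two final runs lie on different parallel lines.

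\emph{Case 2: at least one of $a,b$ lies in $\R p$.} If the other one does not, call it $q$. Otherwise choose any $q\in\cJ\setminus\R p$, which exists by (R). In the basis $(p,q)$ we have $a=(a_1,a_2)$ and $b=(b_1,b_2)$, with $a_2,b_2\in\{0,1\}$ and $a_1\ne b_1$. Say $a_1>b_1$, and take
\[
p^Nq\;a\;q\;ppp\cdots\qquad\text{and}\qquad p^Nq\;b\;q^M\,ppp\cdots .
\]
Place the fork at $(0,0)$, and call the two coordinates column and row. Before the fork the paths are in row $-1$. They then visit $a\ne0$ and $b\ne0$, and from there on stay in rows $\ge1$. The first branch lies in columns $>b_1$ and in rows $\le2$. Every site of the second lies in column $b_1$ or in a row $\ge M$. So the branches are disjoint for $M\ge3$.

In both cases, given $M$, choose $N$ so large that the paths stay in $\{\ell\ge0\}$. Then choose $h$ above all levels visited before the final runs, and stop each path when it first reaches $\{\ell\ge h\}$. This gives (b). The endpoints satisfy $x'-x=Mq+jp+O(1)$ for some integer $j$, and $|\ell(x'-x)|\le r_0$. Hence, with an error bounded uniformly in $M$, $N$ and $h$,
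\[
x'-x=M\bar q+O(1),\qquad\text{where }\bar q=q-\frac{\ell(q)}{\ell(p)}\,p .
\]
The vector $\bar q$ is nonzero and has level zero, so it is not parallel to $v_0$. Choose a unit vector $w\perp v_0$ with $w\cdot\bar q<0$. Then (c) holds for large $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Under $\PP^+$ the variable $w\cdot X_{\tau_1}$ is centred, because $w\perp v_0$. Its variance $s^2$ is positive. Otherwise $w$ would be orthogonal to the endpoint of every bridge, contradicting Lemma~\ref{lem:fork}. In this proof, $P$ and $E$ refer to $\PP_x^+\otimes\PP_{x'}^+$.

\medskip
\noindent\textbf{A martingale.} Reveal the slabs of the two walks one at a time, always extending the walk whose current endpoint has the lower level (the first walk in case of a tie). The choice depends only on what has already been revealed, so the successive slabs are i.i.d. Their starting levels are non-decreasing. Let $Z_k,Z_k'$ be the two endpoints after $k$ slabs have been revealed in total. Let $L_k$ be the diameter of the $k$-th revealed slab, and $L_k^*=\max_{j\le k}L_j$, with $L_0^*=0$. Then
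\[
Y_k=w\cdot(Z_k-Z_k')
\]
is a martingale with $Y_0\ge K$. Its increments have conditional variance $s^2$ and satisfy $|Y_k-Y_{k-1}|\le L_k$.

Say that a slab \emph{occupies} the sites it visits before its endpoint. Their levels are at least that of its starting point, and strictly less than that of its endpoint. Suppose that slabs $j<k$ belong to different walks and occupy a common site $y$. The successor of slab $j$ in its own walk starts above level $\ell(y)$, so it is revealed after slab $k$. Thus $Z_k$ and $Z'_k$ are the endpoints of slabs $j$ and $k$, in some order, and $|Y_k|\le L_j+L_k$. Consequently, on the event
\[
G_m=\{Y_k>2L_k^*\text{ for all }k\le m\},
\]
the first $m$ slabs produce no intersection between the walks.

If slab $2k+1$ starts at a level $\le n$, then one of the walks has $k+1$ slabs starting at levels $\le n$. This has probability at most
\[
2\,\PP^+(\ell(X_{\tau_k})\le n)\le2e^n\,\EE^+\big[e^{-\ell(X_{\tau_1})}\big]^k\le2e^{-n},
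\]
where $k=C_1n$ and $C_1$ is a large integer. Otherwise, every slab occupying a site of level $\le n$ is among the first $2k$. The probability in the lemma is therefore at least $P(G_{2C_1n})-2e^{-n}$, and it remains to prove that
\begin{equation}\label{eq:persist}
P(G_m)\ge cm^{-1/2-\varepsilon}.
\end{equation}

\noindent\textbf{Doubling the distance.} Fix $\delta\in(0,1/4)$. Call a time $k$ \emph{$r$-good} if $G_k$ holds, $Y_k\ge r$ and $L_k^*\le\delta r$. Let $T_r$ be the first such time, so that $T_K=0$. We claim that, if $K$ is a large enough integer, then for all integers $r\ge K$
\begin{equation}\label{eq:double}
P(T_{2r}<\infty)\ge(\tfrac12-2\delta)\,P(T_r<\infty).
\end{equation}
Condition on the slabs revealed up to time $T_r<\infty$, and restart the clock at that time. We may assume $r\le Y_0<2r$, since otherwise the current time is already $2r$-good. Let $\rho$ be the minimum of $r^3$ and the exit time of $Y$ from the interval $(2\delta r,2r)$. Let $Q$ be the largest diameter among the next $r^3$ slabs. Since $E[Q^4]\le r^3\,\EE^+[L^4]$, we have $Q/r\to0$ in $L^4$ as $r\to\infty$. Optional stopping gives
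\begin{align*}
s^2E[\rho]&=E[(Y_\rho-Y_0)^2]\le E[(2r+Q)^2]\le Cr^2,\\
r&\le E[Y_\rho]\le2\delta r+2r\,P(Y_\rho>2\delta r)+E[Q].
\end{align*}
The first line shows that $P(\rho=r^3)\le C/r$. Together with the second, it gives
\[
P(Y_\rho>2\delta r,\ \rho<r^3,\ Q\le\delta r)\ge\tfrac12-\delta-o(1)\qquad\text{as }r\to\infty,
\]
uniformly in the past. On this event $Y_\rho\ge2r$. Moreover $Y$ has stayed above $2\delta r$ since the restart, and no slab so far has diameter above $\delta r$. So the time reached is $2r$-good, which proves \eqref{eq:double}.

\medskip
\noindent\textbf{Staying apart.} Given $m$, let $j\ge0$ be the least integer such that $r=2^jK$ satisfies
\[
r^2\ge2m\,\big(4s^2+\delta^{-2}\,\EE^+[L^2]\big).
\]
Then $j\le\frac12\log_2m+C$. Condition on the past at time $T_r<\infty$. By Doob's inequality and a union bound, with probability at least $1/2$ the next $m$ slabs have diameter at most $\delta r$ and keep $Y$ above $r/2>2\delta r$. In that case $G_m$ holds. Iterating \eqref{eq:double}, we obtain
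\[
P(G_m)\ge\tfrac12\big(\tfrac12-2\delta\big)^j .
\]
For $\delta$ small enough this is \eqref{eq:persist}.
\end{proof}

\begin{remark}
The proof needs less than $(T)_\gamma$. Assume transience and $\EE_0[L^\alpha]<\infty$ for some $\alpha>4d$, and choose $\beta>1/2$ with $\alpha(1-\beta)>2d$. Then $\kappa$ is still summable, and all other steps use only moments of $L$ of order at most $\max(d,4)$. So \eqref{eq:var} still decays like a power of $n$, and the argument of Section~\ref{sec:main} applies along $n_k=k^j$ for $j$ large. Theorem~\ref{thm:main} therefore holds with this polynomial condition in place of $(T)_\gamma$. A statement of this kind, with a stronger moment assumption on the regeneration times, was anticipated in \cite[Remark 1.1]{BSS}.
\end{remark}

\end{document}
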